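# Elastic towers of finite volume and unlimited height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how tall a structure can be made from a given volume of elastic material if it must not buckle under its own weight. For solid tapered rods this is the problem of Keller and Niordson, and the optimal height is finite. We show that there is no bound once the geometry is left free. We construct stable pin-jointed frames of arbitrarily large height, with arbitrarily small volume, base and strain. In the three-dimensional theory of initially stressed solids, we construct a stable body of finite volume and infinite height. Both results rest on a weighted Korn inequality for a graded, dyadically braced framework.

## Introduction

The greatest height at which a uniform column stands under its own weight was studied by Euler and determined by Greenhill [9]. Keller and Niordson [10] posed the corresponding design problem: given a volume $V$ of material, with Young's modulus $E$ and specific weight $\gamma$, find the tallest column. Among rods with similar solid cross-sections, the optimal height is a constant multiple of $(EV/\gamma)^{1/4}$. The singularity at the tip makes this problem delicate, and it has been re-examined in [3, 5, 6]. These works all keep the class of solid rods. The thin-walled columns of [1] can have any height, but their radius grows without bound as the height increases.

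For a weightless strut under a small end load, more complex geometries are known to be much lighter than solid rods; see [11] for the general principle of structural hierarchy. For unit length and load $f\ll1$, the space frames of Farr and Mao [8], with $G$ generations, have volume of order $f^{(G+1)/(G+2)}$. The shell struts of Farr [7] have volume of order $f\exp\big(2\sqrt{\ln3\,\ln f^{-1}}\big)$. Skelton and de Oliveira [13] brace a strut repeatedly at its midpoints by prestressed "T-bars", and the global stability of such tensegrities is analysed in [4].

These estimates do not suggest that the height at fixed volume is unbounded. Suppose that a load $f$ requires the volume $fg(f)$. Heuristically, a layer of a tower across which the load falls from $4^{-n}$ to $4^{-n-1}$ then has thickness of order $1/g(4^{-n})$. The sum of these thicknesses converges for the designs of both [7] and [8]. To our knowledge, it has not been decided whether some bound on the height holds for all geometries.

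In the present work we show that none does (Theorems 1.1 and 1.2). Our layers have thicknesses of order $1/n$, whose sum diverges. We take the idea of midpoint bracing from [13], and that of a lattice with hierarchical members from [8]. In the tensegrities of [4] each generation of bracing multiplies the axial force by a factor greater than one. Our braces carry no force to leading order, so the costs of the generations are added rather than multiplied.

The main difficulty is to exclude buckling at all scales simultaneously, from a single bar to the whole tower. A second one is that the longest braces are extremely slender and must still carry their own weight. We resolve the first by an inequality with an absolute constant (Proposition 2.1). Since that constant does not depend on the lattice period, we can resolve the second by making the period small.

Section 1 describes the two mechanical models and states the results. In Section 2 we construct the framework (Section 2.1) and prove the basic inequality (Sections 2.2, 2.3). Section 3 treats pin-jointed frames. In Section 4 we thicken the framework into a solid tower of finite height (Sections 4.1–4.3), and then stack such towers to obtain an infinite one (Section 4.4).

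## 1 Problem formulation and main results

Let $\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the standard basis of $\mathbb R^3$. Gravity acts along $-\mathbf i_3$, and the ground is the plane $x_3=0$. The specific weight is $1$, so weight and volume coincide.

A *frame* is a finite set of joints in $\{x_3\ge0\}$ connected by straight, freely hinged bars of Young's modulus $1$. Joints on the ground are fixed. A bar $b$ from $p$ to $q$ has length $L_b$, unit direction $\tau_b$ and a circular cross-section of area $A_b$. For a vector field $v$ on the joints we write
$$\Delta_bv:=v(q)-v(p),\qquad \delta_b(v):=\Delta_bv\cdot\tau_b .$$
A joint $p$ may hold an additional amount $m_p\ge0$ of material ("ballast"), which is counted in the volume of the frame. The load at $p$ is $W_p:=m_p+\frac12\sum_{b\ni p}A_bL_b$.

Test fields $v$ vanish on the ground. We require that $\delta_b(v)=0$ for all $b$ only if $v=0$. The displacement $u$ from the stress-free state, and the axial forces $N_b$, are then uniquely determined by
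$$N_b=\frac{A_b}{L_b}\delta_b(u),\qquad \sum_bN_b\,\delta_b(v)=-\sum_pW_p\,v_3(p)\quad\forall v.\tag{1.1}$$

**Definition 1.1.** A frame is *stable* if every bar is below its Euler load, $-N_b<P_b:=\pi A_b^2/(4L_b^2)$, and the tangent stiffness is positive definite:
$$\sum_b\Big\{\frac{A_b}{L_b}\delta_b(v)^2+\frac{N_b}{L_b}\big(|\Delta_bv|^2-\delta_b(v)^2\big)\Big\}>0\qquad\forall v\neq0.\tag{1.2}$$

These are the local and global criteria used for hierarchical struts, *cf.* [4, 8].

**Theorem 1.1.** *For all $\eta\in(0,1)$ and $H>0$ there is a stable frame of height at least $H$ and volume at most $\eta$, contained in a vertical prism with a square base of side $\eta$, all of whose bars satisfy*
$$|N_b|\le\eta A_b,\qquad A_b\le\eta L_b^2,\qquad A_bL_b\le\eta P_b.\tag{1.3}$$
*The frame remains stable when any payload $P\le\exp(-C_\eta e^{CH})$ is shared equally among its highest joints. Here $C$ is an absolute constant and $C_\eta$ depends only on $\eta$.*

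By (1.3) the strains are small, the bars are slender, and the weight of each bar is small compared with its Euler load.

In the second model a *tower* is a connected open set $\Omega\subset\mathbb R^3$ whose *foundation* $\Omega\cap\{x_3<0\}$ is non-empty. Test fields are the functions $v\in H^1(\Omega;\mathbb R^3)$ that vanish on the foundation and outside a bounded set. We write $\mathbf e(v)$ for the symmetric gradient. A bounded symmetric stress field $\sigma$ *supports* $\Omega$ if
$$\int_\Omega\sigma:\mathbf e(v)=-\int_\Omega v_3\qquad\text{for all test fields }v.\tag{1.4}$$
This expresses equilibrium under gravity, with zero traction above the ground. Let $\mathbb C$ be the elasticity tensor, in units for which $\mathbb C\xi:\xi\ge|\xi|^2$ for symmetric $\xi$. The stressed body is *stable*, see [2], if
$$\int_\Omega\mathbb C\,\mathbf e(v):\mathbf e(v)+\sigma:\nabla v^{\top}\nabla v>0\qquad\text{for all test fields }v\ne0,$$
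where $\sigma:\nabla v^\top\nabla v=\sum_{i,j}\sigma_{ij}\,\partial_iv\cdot\partial_jv$.

**Theorem 1.2.** *For every $\eta\in(0,1)$ there is a tower $\Omega\subset(-\eta,\eta)^2\times(-\eta,\infty)$ of infinite height and volume at most $\eta$, supported by a stress field with $|\sigma|\le\eta$, such that*
$$\int_\Omega|\sigma:\nabla v^\top\nabla v|\le\frac12\int_\Omega|\mathbf e(v)|^2\qquad\text{for all test fields }v.\tag{1.5}$$
*In particular, it is stable.*

**Remark 1.** Both theorems concern linearised stability of perfect structures, and each model has its own idealisation. The frame has a stress-free state, but its joints and ballast are points and clearance between bars is not imposed. The solid is a genuine three-dimensional body, but $\sigma$ is an initial stress, as in a structure erected or grown under gravity. We do not prove that the solid can be chosen to have a globally stress-free state.

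We call a set $U\subset\mathbb R^3$ *admissible* if it is a connected finite union of bounded convex open sets. For such $U$ and $v\in H^1(U;\mathbb R^3)$ we use Korn's inequalities
$$\inf_W\|\nabla v-W\|_{L^2(U)}+\inf_r\|v-r\|_{L^6(U)}\le C_U\|\mathbf e(v)\|_{L^2(U)},\tag{1.6}$$
$$\inf_r\|v-r\|_{L^{3/2}(U)}\le C_U\|\mathbf e(v)\|_{L^1(U)}.\tag{1.7}$$
Here $W$ runs over constant skew matrices and $r$ over infinitesimal rigid motions. For bounded Lipschitz domains see [12, Ch. I] and [14, Ch. II]. The inequalities pass to admissible sets by comparing rigid motions on overlaps. The constant $C_U$ is invariant under similarities. For fields vanishing on a fixed open subset of $U$ one may take $W=0$ and $r=0$, with a different constant.

## 2 The framework and the basic inequality

### 2.1 Construction

The parameters are a number $\Lambda\ge2$, integers $n_1\ge n_0\ge100\Lambda$, and a small period $\ell$, chosen in this order. The letter $C$ denotes absolute constants. The letter $K$ denotes constants that may depend on $\Lambda,n_0,n_1$, but not on $\ell$.

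Put $s_n:=4^{-n}n^{-2}$, so that $4\le s_n/s_{n+1}\le9$ for $n\ge2$. Let $h_n$ be the largest integer power of $2$ not exceeding $(2C_1\Lambda n)^{-1}$. Here $C_1\ge1$ is an absolute constant specified in Sections 3.1 and 4.1. Then $h_n/h_{n+1}\in\{1,2\}$. Set $w:=h_{n_0}$ and
$$H_*:=\sum_{n=n_0}^{n_1}h_n\ \ge\ \frac1{4C_1\Lambda}\ln\frac{n_1}{n_0}.\tag{2.1}$$
We divide the box $(0,w)^2\times(0,H_*)$, from the bottom upwards, into slabs $S_{n_0},\dots,S_{n_1}$ of thicknesses $h_n$, called *stages*. The period $\ell\le h_{n_1}/2$ is a power of $2$.

The points of $\ell\mathbb Z^3$ in the closed box are the *lattice nodes*. The plane $x_3=k\ell$ is *level* $k$, and the layer $(k-1)\ell<x_3\le k\ell$ is *floor* $k$. The *lattice bars* are the horizontal edges of the lattice cubes and their face diagonals in the directions $\mathbf i_\alpha+\mathbf i_\beta$, $\alpha<\beta$. Those lying on level $0$ are omitted.

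Each vertical edge in stage $n$ is replaced by a *strut*, as follows. The edge is divided into $2^n$ bars of length $\lambda_n:=2^{-n}\ell$, called *chords*. For $j=0,\dots,n-1$ consider its $2^j$ dyadic subintervals $I$ of length $|I|=2^{-j}\ell$ ("generation $j$"), with midpoints $m_I$. We add two *apexes*
$$p_I^\alpha:=m_I+(-1)^j\theta_j|I|\,\mathbf i_\alpha,\quad\alpha=1,2,\qquad\theta_j:=\frac{j+2}{8(j+1)}\in\big(\tfrac18,\tfrac14\big].$$
Each apex is joined to $m_I$ and to both ends of $I$. We call these the *post bars*. Post bars and lattice bars together are the *braces*. A vertical line of struts is a *column*.

Every bar and joint belongs to the stage of the floor containing it; for a bar we disregard its lower end. In the sums below, $n$ is the stage of the bar or edge concerned. Define
$$\mathcal E(v):=\sum_{\rm chords}ns_n\frac{\delta_b(v)^2}{L_b}+\sum_{\rm braces}s_n\frac{\delta_b(v)^2}{L_b},\qquad
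\mathcal G(v):=\sum_{\rm chords}s_n\frac{|\Delta_bv|^2}{L_b}+\sum_{\rm edges}s_n\frac{|\Delta_bv|^2}{\ell},$$
where the last sum is over all edges of the lattice cubes, including the vertical ones.

**Proposition 2.1.** *There is an absolute constant $C_*$ such that $\mathcal G(v)\le C_*\mathcal E(v)$ for all $v$ vanishing on level $0$.*

The choice of $h_n$ has the following purpose. Suppose that each floor of stage $m$ contributes a weight of at most $C_1\Lambda ms_m\ell^3$ per column. Then the stages $m\ge n$ together contribute, per column, at most
$$\sum_{m\ge n}\frac{h_m}{\ell}\,C_1\Lambda ms_m\ell^3\le\frac12\sum_{m\ge n}s_m\ell^2\le\frac23s_n\ell^2.\tag{2.2}$$

### 2.2 A weighted Korn inequality

**Lemma 2.1.** *If $v\in H^1((0,w)^2\times(0,H_*);\mathbb R^3)$ vanishes on $x_3=0$, then*
$$\sum_ns_n\int_{S_n}|\nabla v|^2\le C\sum_ns_n\int_{S_n}|\mathbf e(v)|^2.$$

*Proof.* Extend $v$ by zero to a slab $S_{n_0-1}$ of thickness $w$ below the box. Tile each slab by cubes whose side is its thickness. Each cube $Q$ of $S_n$ stands on a unique cube $Q'$ of $S_{n-1}$. Up to similarity, the interior of $\overline Q\cup\overline{Q'}$ is one of two admissible sets. Applying (1.6) on this set and estimating $W$ on $Q'$ gives
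$$\int_Q|\nabla v|^2\le2\frac{|Q|}{|Q'|}\int_{Q'}|\nabla v|^2+C\int_{Q\cup Q'}|\mathbf e(v)|^2.$$
At most four cubes stand on a given $Q'$, and their total volume is at most $|Q'|$. Write $G_n:=\int_{S_n}|\nabla v|^2$ and $E_n:=\int_{S_n}|\mathbf e(v)|^2$. Summing over $Q$ and using $s_n\le s_{n-1}/4$, we obtain
$$s_nG_n\le\tfrac12s_{n-1}G_{n-1}+C(s_nE_n+s_{n-1}E_{n-1}).$$
Since $G_{n_0-1}=E_{n_0-1}=0$, summation over $n$ proves the claim. ∎

**Lemma 2.2.** *The sum over edges in $\mathcal G(v)$ is at most $C\mathcal E(v)$.*

*Proof.* Let $\tilde v$ interpolate the values at the lattice nodes trilinearly on each lattice cube $Q$.

Suppose that $\delta_b(v)=0$ for the twelve edges and six chosen diagonals of $Q$. The edge conditions show that $\tilde v_\alpha$ does not depend on $x_\alpha$. Hence, for $\alpha\ne\beta$, the function $\partial_\beta\tilde v_\alpha+\partial_\alpha\tilde v_\beta$ depends only on the third coordinate, and is affine in it. The diagonal conditions say that it vanishes on two opposite faces. Thus $\mathbf e(\tilde v)=0$ on $Q$.

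Comparing quadratic forms in finite dimensions and scaling, we conclude that for every $v$
$$\int_Q|\mathbf e(\tilde v)|^2\le C\ell\sum_{\text{edges, diagonals of }Q}\delta_b(v)^2,\qquad \ell\sum_{\text{edges of }Q}|\Delta_bv|^2\le C\int_Q|\nabla\tilde v|^2.$$
For a vertical edge, the Cauchy–Schwarz inequality bounds $\delta_b(v)^2/\ell$ by the sum of $\delta^2/\lambda_n$ over its chords. The bars on the bottom face of a cube of stage $n$ have weight at least $s_n$ in $\mathcal E$, or lie on level $0$ and contribute nothing. The claim now follows from Lemma 2.1. ∎

### 2.3 The inequality for one strut

**Lemma 2.3.** *Consider a strut of stage $n$, and let $\Delta v$ be the increment of $v$ between its ends. Then*
$$\sum_{\rm chords}\frac{|\Delta_bv|^2}{\lambda_n}\le\frac{|\Delta v|^2}{\ell}+Cn\sum_{\rm chords}\frac{\delta_b(v)^2}{\lambda_n}+C\sum_{\rm post\ bars}\frac{\delta_b(v)^2}{L_b}.$$

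*Proof.* The vertical component $t:=v_3$ contributes $\sum_{\rm chords}\delta_b^2/\lambda_n$ to the left-hand side.

Let $y$ be a horizontal component of $v$. For a dyadic interval $I$ with lower end $a$, midpoint $m$ and upper end $c$,
$$\frac{(y_m-y_a)^2+(y_c-y_m)^2}{|I|/2}=\frac{(y_c-y_a)^2}{|I|}+\frac{(2y_m-y_a-y_c)^2}{|I|}.$$
Iterating this identity (the Faber–Schauder expansion) gives
$$\sum_{\rm chords}\frac{(\Delta_by)^2}{\lambda_n}=\frac{(\Delta y)^2}\ell+\sum_I\frac{(2y_m-y_a-y_c)^2}{|I|}.\tag{2.3}$$

Fix $I$ of generation $j$. Take $y=(-1)^jv_\alpha$, $p=p_I^\alpha$, $\theta=\theta_j$ and $\kappa=(\theta^2+1/4)^{1/2}$. The elongations of the three post bars at $p$ satisfy
$$\kappa\delta_{ap}=\tfrac12(t_p-t_a)+\theta(y_p-y_a),\quad \kappa\delta_{cp}=-\tfrac12(t_p-t_c)+\theta(y_p-y_c),\quad\delta_{mp}=y_p-y_m.$$
Therefore
$$2y_m-y_a-y_c=\frac\kappa\theta(\delta_{ap}+\delta_{cp})-2\delta_{mp}-\frac{t_c-t_a}{2\theta}.\tag{2.4}$$
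The three bars have lengths comparable to $|I|$. For each of the $n$ generations, the sum of $(t_c-t_a)^2/|I|$ over its intervals is at most $\sum_{\rm chords}\delta_b^2/\lambda_n$. Substituting (2.4) into (2.3) completes the proof. ∎

*Proof of Proposition 2.1.* Multiply the inequality of Lemma 2.3 by $s_n$, sum over all struts, and apply Lemma 2.2. ∎

## 3 Pin-jointed towers

### 3.1 Ties, cross-sections and loads

So far an apex can turn freely about its column. To prevent this we add *ties*. For $I$ of generation $j\ge1$ with parent interval $I'$, we join $p^\alpha_I$ to $p_{I'}^{3-\alpha}$ for $\alpha=1,2$. We also join the two apexes of generation $0$ to each other. From now on these ties are part of the strut.

Finally, an *anchor* joins the apex $p^1$ of generation $0$ to the bottom node of a strut that is its neighbour in the direction $\mathbf i_2$ or $-\mathbf i_2$.

In stage $n$ the chords have area $A_n$ and all other bars have area $B_n$, where
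$$A_n:=\Lambda ns_n\ell^2,\qquad B_n:=\Lambda s_n\ell^2.$$

We use ballast to balance the loads. The bars meeting at an apex of generation $j$ have total volume at most $C_0B_n\ell\,2^{-j}$, with $C_0$ absolute. Put
$$t_j:=C_0B_n\ell\,2^{-j}\quad(j\neq1),\qquad t_1:=\sum_{j\ne1}(-1)^jt_j\in\big[C_0B_n\ell,\ \tfrac54C_0B_n\ell\big].$$
Add ballast so that the load at each apex of generation $j$ is $t_j/\theta_j$. The first moment of these loads about the axis of the strut is
$$\ell\sum_j(-1)^jt_j\,(\mathbf i_1+\mathbf i_2)=0.\tag{3.1}$$
Also add ballast, at most $CB_n\ell$ per node, so that all lattice nodes on a given level $k\ge1$ carry the same load. All struts of a given floor are then translates of each other and carry identical loads.

Each generation of a strut contributes at most $CB_n\ell$ to the volume and to the load. Hence the volume and the load of a floor of stage $n$ are at most $C_1\Lambda ns_n\ell^3$ per column, provided the absolute constant $C_1$ is large enough.

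We allow a payload of at most $s_{n_1}\ell^2/3$ on each top node, the same on all of them. Let $F_k$ be the total load on the joints of one column at heights $x_3\ge k\ell$. By (2.2),
$$0\le F_k\le s_n\ell^2\qquad\text{if floor $k$ lies in stage }n.\tag{3.2}$$

### 3.2 The axial forces

**Lemma 3.1.** *Consider one strut, without its anchor. A field that elongates none of its bars is a rigid motion. Any prescribed elongations are produced by some field. Any system of loads with zero resultant and zero moment is balanced by a unique system of axial forces.*

*Proof.* Suppose that all elongations vanish. Then $v_3$ is constant along the axis, and by (2.4) the horizontal components are affine along it. After subtracting a rigid motion, $v=0$ on the axis.

The post bars then allow $p_I^\alpha$ to move only along $\mathbf i_{3-\alpha}$. Subtract a rotation about the axis so as to fix the apex $p^1$ of generation $0$. Every other apex $p^\alpha_I$ is tied to a previously fixed apex, by a bar with a non-zero $\mathbf i_{3-\alpha}$-component. By induction, $v=0$.

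The strut has $J=3\cdot2^n-1$ joints and
$$2^n+6(2^n-1)+2(2^n-1)-1=3J-6$$
bars. The map $v\mapsto(\delta_b(v))_b$ has a six-dimensional kernel, so it is onto. The last assertion follows by transposition. ∎

Let $\mathcal E^+$ be $\mathcal E$ with the ties and anchors included among the braces.

**Lemma 3.2.** *For all $v$ vanishing on the ground, $\sum_b|\Delta_bv|^2/L_b\le K\mathcal E^+(v)$, where the sum is over all bars.*

*Proof.* Take a strut, its anchor, and a lattice cube containing its axis and the far end of the anchor. Consider the quadratic form
$$\sum_{\text{strut, anchor}}\frac{\delta_b(v)^2}{L_b}+\sum_{\text{edges of the cube}}\frac{|\Delta_bv|^2}\ell .$$
By Lemma 3.1 it vanishes only on constant fields, because a rotation of the strut about its axis elongates the anchor. Only finitely many configurations occur up to similarity, and they do not depend on $\ell$. Hence $K$ times this form bounds $\sum|\Delta_bv|^2/L_b$ over the strut and the anchor. Increments along diagonals are bounded by increments along edges. Now sum over the struts, and use Proposition 2.1 and $s_n\ge s_{n_1}$. ∎

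In particular, (1.1) has a unique solution.

**Proposition 3.1.** *The forces in (1.1) satisfy $|N_b+F_k|\le K\ell^3$ on the chords of floor $k$, and $|N_b|\le K\ell^3$ on all other bars.*

*Proof.* We exhibit the solution. Assign zero force to all lattice bars and anchors.

Let $G_k\le K\ell^3$ be the total load at the interior joints of a strut of floor $k$. Apply to this strut its interior loads, the force $-F_k\mathbf i_3$ at the top, and the force $(F_k+G_k)\mathbf i_3$ at the bottom. By (3.1) this system has zero resultant and zero moment. Lemma 3.1 therefore gives unique axial forces, and by the definition of $F_k$ they balance the loads at the lattice nodes as well.

The pair $\mp F_k\mathbf i_3$ is balanced by the force $-F_k$ in the chords alone. The remaining loads are at most $K\ell^3$ in total, and the map from loads to forces is invariant under dilations. This gives the stated bounds.

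It remains to show that the elongations $N_bL_b/A_b$ come from a displacement. By Lemma 3.1 they do so on each strut separately. All struts of floor $k$ shorten by the same amount $d_k$. Give every lattice node on level $k$ the displacement
$$(d_1+\dots+d_k)(\mathbf i_1+\mathbf i_2-\mathbf i_3).$$
This elongates no lattice bar, by the choice of the diagonals, and it shortens each vertical edge of floor $k$ by $d_k$. We can therefore add a rigid motion to the displacement of each strut so that it matches at both ends. A further rotation about the axis makes the elongation of the anchor zero. ∎

### 3.3 Stability

*Proof of Theorem 1.1.* Fix $\Lambda\ge C_*+2$. By Proposition 3.1, (3.2), Proposition 2.1 and Lemma 3.2, the form (1.2) is at least
$$\Lambda\ell^2\mathcal E^+(v)-\ell^2\mathcal G(v)-K\ell^3\sum_b\frac{|\Delta_bv|^2}{L_b}\ \ge\ \ell^2(\Lambda-C_*-K\ell)\,\mathcal E^+(v).$$
This is positive for $v\neq0$ when $\ell$ is small.

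Since $\lambda_n^2=n^2s_n\ell^2$, a chord of stage $n$ has the Euler load $\frac\pi4\Lambda^2s_n\ell^2$. Its compression is at most $s_n\ell^2+K\ell^3$. Every other bar has $P_b\ge\ell^2/K$ and $|N_b|\le K\ell^3$. The frame is therefore stable for small $\ell$.

Every bar of stage $n$ has length at least $\lambda_n/4$. Hence
$$\frac{|N_b|}{A_b}\le\frac1{\Lambda n_0}+K\ell,\qquad\frac{A_b}{L_b^2}\le\frac{16\Lambda}{n_0},\qquad\frac{A_bL_b}{P_b}\le K\ell.$$
By (2.2) the volume is at most $(w/\ell+1)^2s_{n_0}\ell^2\le4w^2s_{n_0}$. The width is at most $2w\le1/n_0$.

Choose $n_0$ large in terms of $\eta$, then $n_1:=\lceil n_0e^{4C_1\Lambda H}\rceil$, and finally $\ell$ small. By (2.1) the height is at least $H$, and the remaining requirements hold. The argument covers every total payload up to $w^2s_{n_1}/3$, and this quantity is at least $e^{-Cn_1}$. ∎

## 4 Solid towers

We first construct towers of finite height.

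**Proposition 4.1.** *For all $\eta\in(0,1)$ and $H>0$ there is an admissible tower $T\subset(-\eta,\eta)^2\times(-\eta,\infty)$ of height at least $H$ and volume at most $\eta$, supported by a stress field with $|\sigma|\le\eta$, such that*
$$\int_T|\sigma:\nabla v^\top\nabla v|\le\frac1{16}\int_T|\mathbf e(v)|^2\qquad\text{for all test fields }v.\tag{4.1}$$

### 4.1 The body

Take the chords and braces of Section 2.1, without ties or anchors. Extend them periodically in $x_1$ and $x_2$, and add their mirror images in the planes $x_1\in\ell\mathbb Z$ and $x_2\in\ell\mathbb Z$.

For a bar $b$ of stage $n$, let $T_b$ be its open $\rho_b$-neighbourhood. Here $\rho_b=R_n$ for chords and $\rho_b=r_n$ for braces, with
$$R_n^2:=\Lambda ns_n\ell^2,\qquad r_n^2:=\Lambda s_n\ell^2.$$
Note that
$$\frac{R_n}{\lambda_n}=\Big(\frac\Lambda n\Big)^{1/2}\le\frac1{10},\qquad \frac{r_n}{\lambda_n}=\frac{\Lambda^{1/2}}n,\qquad\frac{R_n^2}{r_n\lambda_n}=\Lambda^{1/2}.\tag{4.2}$$
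Let $T$ be the intersection of $\bigcup_bT_b$ with $(-\ell/2,w+\ell/2)^2\times\mathbb R$. Until the end of Section 4.3 we regard level $1$ as the ground, so test fields vanish for $x_3<\ell$.

A *cell* is the part of $T$ lying in the interior of one floor and in the open vertical prism of side $\ell$ centred on one column. The top and bottom floors are understood to extend to infinity. Cells have the following properties.

* Each cell is admissible. Indeed, a tube meets it in a convex set, and this set overlaps the column. The only exception is a horizontal diagonal passing a corner of the prism, which overlaps the diagonal running from the column to that corner.
* Each cell is symmetric in the two vertical coordinate planes through its column, and the cells of one floor are translates of each other.
* Up to similarity there are finitely many cells, and they do not depend on $\ell$.
* A cell of stage $n$ has volume at most $C_1\Lambda ns_n\ell^3$, provided the absolute constant $C_1$ is large enough.

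### 4.2 Estimates for test fields

**Lemma 4.1.** *Every test field satisfies*
$$\sum_{\rm chords}\frac1{\Lambda n}\int_{T_b}|\partial_3v|^2\le\frac C{\Lambda^{1/2}}\int_T|\mathbf e(v)|^2,\qquad\int_T|\nabla v|^2\le K\int_T|\mathbf e(v)|^2.\tag{4.3}$$

*Proof.* Let $v_\rho(p)$ be the mean of $v$ over the ball $B(p,\rho)$. For a joint $p$ of stage $n$ in the original framework, put $\bar v(p):=v_{r_n}(p)$. On level $0$ put $\bar v:=0$; all the means used below vanish there.

*Step 1: change of radius.* A rigid motion has the same mean over all concentric balls. By (1.6),
$$|v_\rho(p)-v_{\rho'}(p)|\le C\rho^{-1/2}\|\mathbf e(v)\|_{L^2(B(p,\rho))},\qquad \rho/2\le\rho'\le\rho.$$
Summing over dyadic radii, we obtain for a joint $p$ of stage $n$ on the axis of a column
$$|v_\rho(p)-\bar v(p)|^2\le\frac C{r_n}E(p),\qquad r_{n+1}\le\rho\le R_n,\qquad E(p):=\int_{B(p,R_n)}|\mathbf e(v)|^2.\tag{4.4}$$
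These balls are disjoint and lie in $T$, so $\sum_pE(p)\le\int_T|\mathbf e(v)|^2$.

*Step 2: elongations.* Let $b$ start at $p$, and write $\rho=\rho_b$. Then $\delta_b(v_\rho)=\int_0^{L_b}g(t)\,dt$, where $g(t)$ is the mean of $\mathbf e(v)\tau_b\cdot\tau_b$ over $B(p+t\tau_b,\rho)$. A point lies in these balls for a set of $t$ of length at most $2\rho$. Hence
$$\rho^2\frac{\delta_b(v_\rho)^2}{L_b}\le C\int_{T_b}|\mathbf e(v)|^2.$$
This suffices for chords and lattice bars, whose tubes have bounded overlap.

For a post bar of an interval $I$, take $p$ on the axis and use instead
$$\Big(\int_0^{L_b}g\,dt\Big)^2\le2L_b\int_0^{L_b}(t/L_b)^{1/2}g^2\,dt.$$
Let $d(x)$ be the distance to the axis. On $B(p+t\tau_b,\rho)$ one has $t\le C(d(x)+\rho)$, so that
$$\rho^2\frac{\delta_b(v_\rho)^2}{L_b}\le C\int_{T_b}\Big(\frac{d(x)+\rho}{|I|}\Big)^{1/2}|\mathbf e(v)|^2.$$
A point $x$ lies in post tubes of at most two struts. For each of them it lies in a bounded number of tubes of each generation, and only in generations with $|I|\ge d(x)+\rho$. The weights therefore sum to at most $C$. Altogether,
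$$\sum_b\rho_b^2\frac{\delta_b(v_{\rho_b})^2}{L_b}\le C\int_T|\mathbf e(v)|^2 .$$

We now replace $v_{\rho_b}$ by $\bar v$. Nothing changes at apexes. At a joint $p$ on an axis, (4.4) bounds the error by $CE(p)\sum_{b\ni p}\rho_b^2/(r_nL_b)$. By (4.2), the two chords contribute at most $C\Lambda^{1/2}$ to this sum. The braces contribute a geometric sum over generations, bounded by $Cr_n/\lambda_n\le C$. Since $\sum_b\rho_b^2\delta_b(\bar v)^2/L_b=\Lambda\ell^2\mathcal E(\bar v)$, Proposition 2.1 gives
$$\ell^2\mathcal G(\bar v)\le C_*\ell^2\mathcal E(\bar v)\le C\Lambda^{-1/2}\int_T|\mathbf e(v)|^2.\tag{4.5}$$

*Step 3: the chords.* Cover the tube of a chord by a chain of $O(\lambda_n/R_n)$ overlapping convex pieces of size $R_n$. Apply (1.6) on each piece and compare the skew matrices on consecutive pieces. This gives a skew matrix $W$ with
$$\int_{T_b}|\nabla v-W|^2\le C\frac{\lambda_n^2}{R_n^2}\int_{T_b}|\mathbf e(v)|^2=\frac{Cn}\Lambda\int_{T_b}|\mathbf e(v)|^2.$$
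Orient the chord upwards. As in Step 2,
$$R_n^2\,\frac{|\Delta_bv_{R_n}-\lambda_nW\mathbf i_3|^2}{\lambda_n}\le C\int_{T_b}|\nabla v-W|^2 .$$
The volume of $T_b$ is at most $CR_n^2\lambda_n$. Hence
$$\frac1{\Lambda n}\int_{T_b}|\partial_3v|^2\le\frac C{\Lambda^2}\int_{T_b}|\mathbf e(v)|^2+Cs_n\ell^2\frac{|\Delta_bv_{R_n}|^2}{\lambda_n}.$$
Replacing $v_{R_n}$ by $\bar v$ costs at most $Cs_n\ell^2E(p)/(r_n\lambda_n)\le C\Lambda^{-1}E(p)$ at each end $p$. Summing over the chords and using (4.5) proves the first inequality in (4.3).

*Step 4: the full gradient.* For a lattice cube $Q$, let $U$ be the admissible set formed by the cells that meet $\overline Q$, together with their interfaces. A rigid motion is determined up to a translation by its increments along the edges of $Q$. By (1.6), and since $U$ has finitely many shapes,
$$\int_U|\nabla v|^2\le K\int_U|\mathbf e(v)|^2+K\ell\sum_{\text{edges of }Q}|\Delta_b\bar v|^2.$$
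The sets $U$ cover $T$ with bounded overlap. Summing and using (4.5) proves the second inequality. ∎

### 4.3 The stress field

**Lemma 4.2.** *Let $U$ be admissible and $f\in L^\infty(U;\mathbb R^3)$. If $f$ is orthogonal to rigid motions, there is a symmetric field $\sigma$ with $\|\sigma\|_{L^\infty(U)}\le C_U\|f\|_{L^3(U)}$ and*
$$\int_U\sigma:\mathbf e(v)=\int_Uf\cdot v\qquad\forall v\in H^1(U;\mathbb R^3).$$
*If $U$ is a tower and $v$ is restricted to test fields, the same holds for every $f$.*

*Proof.* By (1.7), the functional $\mathbf e(v)\mapsto\int_Uf\cdot v$ is well defined and has norm at most $C_U\|f\|_{L^3}$ on a subspace of $L^1$. Extend it by the Hahn–Banach theorem. ∎

*Proof of Proposition 4.1.* Let $F(x_3)$ be continuous and affine on each floor. We require that $F(H_*)=0$ and that $F((k-1)\ell)-F(k\ell)$ equal the volume of a cell of floor $k$. By (2.2), $0\le F\le s_n\ell^2$ in stage $n$. Also $|F'|\le K\ell^2$.

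Let $a(x_3)$ decrease affinely from $R_n$ to $R_{n+1}$ across stage $n$. Then $a\ge\ell/K$ and $|a'|\le K\ell$. Fix a smooth radial function $\varphi\ge0$ on $\mathbb R^2$, supported in the unit disc, with integral $1$. Write $x=(x',x_3)$. Near the column with axis $x'=c$, put
$$\psi(x):=\frac{F(x_3)}{a(x_3)^2}\,\varphi\Big(\frac{x'-c}{a(x_3)}\Big),\qquad\ell<x_3<H_*,$$
and put $\psi:=0$ elsewhere. This function is supported in the chord tubes. In stage $n$, above the ground,
$$0\le\psi\le\frac C{\Lambda n},\qquad|\partial_3\psi|\le K.$$

On each cell above the ground, consider $f:=-(1+\partial_3\psi)\mathbf i_3$. Its resultant vanishes by the definition of $F$, and its moment vanishes by symmetry. Moreover, its $L^3$-norm on the cell is at most $K\ell$. Applying Lemma 4.2 cell by cell gives a field $\sigma^1$ with $|\sigma^1|\le K\ell$. Set $\sigma^1:=0$ in the foundation, and define
$$\sigma:=-\psi\,\mathbf i_3\otimes\mathbf i_3+\sigma^1.$$
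A test field vanishes at $x_3=\ell$, and $\psi$ vanishes at $x_3=H_*$. Integration by parts therefore gives
$$\int_T\sigma:\mathbf e(v)=\int_{T\cap\{x_3>\ell\}}\big(\partial_3\psi\,v_3-(1+\partial_3\psi)v_3\big)=-\int_Tv_3 ,$$
which is (1.4). By Lemma 4.1,
$$\int_T|\sigma:\nabla v^\top\nabla v|\le\int_T\big(\psi|\partial_3v|^2+K\ell|\nabla v|^2\big)\le\big(C\Lambda^{-1/2}+K\ell\big)\int_T|\mathbf e(v)|^2.$$

Fix $\Lambda$ so that $C\Lambda^{-1/2}\le1/32$. We have $|\sigma|\le C/n_0+K\ell$, $|T|\le4w^2s_{n_0}$ and $w\le1/n_0$. Choose $n_0$ large in terms of $\eta$. Then use (2.1) to choose $n_1$ with $H_*\ge H+1$, and finally take $\ell$ small. Translating $T$ downwards by $\ell$ completes the proof. ∎

### 4.4 The infinite tower

*Proof of Theorem 1.2.* We construct admissible towers $\Omega_j=T_1\cup\dots\cup T_j$, of heights $Z_j$, supported by stress fields $\sigma_j$. Let $\Omega_1=T_1$ and $\sigma_1$ be given by Proposition 4.1, with $H=2$ and with $\eta/2$ in place of $\eta$.

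Given $\Omega_j$, choose a cube
$$D=y+(-4\rho,4\rho)^3\subset\Omega_j\cap\{x_3>Z_j-1\}.$$
Take the tower of Proposition 4.1 with $H=2$ and with a small number $\epsilon<\rho$ in place of $\eta$. Translate it by $y$, call it $T=T_{j+1}$, and denote its stress by $\sigma^T$. Then
$$T\cap\{x_3\le y_3+2\rho\}\subset D,\qquad Z_{j+1}\ge Z_j+1 .$$
For $j\ge2$, the set $T$ lies above $Z_j-1\ge Z_{j-1}$ and so is disjoint from $\Omega_{j-1}$. Thus no point belongs to more than two of the sets $T_i$.

Let $\zeta_0(x_3)$ rise affinely from $0$ to $1$ on $[y_3,y_3+\rho]$. Let $\zeta(x_3)$ do the same on $[y_3+\rho,y_3+2\rho]$. Both are constant outside these intervals. If $v$ is a test field on $\Omega_{j+1}$, then $\zeta v$ and $\zeta_0v$ are test fields for $T$. Using $\zeta v$ in (1.4), and noting that $\zeta=1$ on $T\setminus\Omega_j$, we find
$$\int_T\zeta\sigma^T:\mathbf e(v)=-\int_{T\setminus\Omega_j}v_3-\int_{\Omega_j}f\cdot v,\qquad f:=\big(\zeta\mathbf i_3+\zeta'\sigma^T\mathbf i_3\big)\mathbf 1_{T\cap\Omega_j}.$$
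Here $|f|\le2$, and $f$ vanishes outside a set of volume at most $\epsilon$. Lemma 4.2 on $\Omega_j$ gives a field $\tau$ with
$$\int_{\Omega_j}\tau:\mathbf e(v)=\int_{\Omega_j}f\cdot v,\qquad|\tau|\le K_j\epsilon^{1/3},$$
where $K_j$ denotes constants depending only on $\Omega_j$ and $\rho$. Extending all fields by zero, we see that $\sigma_{j+1}:=\sigma_j+\zeta\sigma^T+\tau$ supports $\Omega_{j+1}$.

Since $\zeta_0=1$ wherever $\zeta\ne0$, the estimate (4.1) applied to $\zeta_0v$ yields
$$\int_T|\zeta\sigma^T:\nabla v^\top\nabla v|\le\frac18\int_T|\mathbf e(v)|^2+\frac1{8\rho^2}\int_{T\cap D}|v|^2.$$
By Hölder's inequality and (1.6) on $\Omega_j$,
$$\int_{T\cap D}|v|^2\le K_j\epsilon^{2/3}\int_{\Omega_j}|\mathbf e(v)|^2,\qquad\int_{\Omega_j}|\tau:\nabla v^\top\nabla v|\le K_j\epsilon^{1/3}\int_{\Omega_j}|\mathbf e(v)|^2.$$
We may therefore choose $\epsilon$ so small that $|T_{j+1}|\le2^{-j-1}\eta$, $|\sigma_{j+1}-\sigma_j|\le2^{-j-1}\eta$, and
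$$\int_{\Omega_{j+1}}|(\sigma_{j+1}-\sigma_j):\nabla v^\top\nabla v|\le\frac18\int_{T_{j+1}}|\mathbf e(v)|^2+2^{-j-2}\int_{\Omega_j}|\mathbf e(v)|^2.\tag{4.6}$$

Put $\Omega:=\bigcup_j\Omega_j$, and let $\sigma$ be the uniform limit of the $\sigma_j$. The set $\Omega$ is open and connected, and it has infinite height and volume at most $\eta$. It lies in the required prism, since each new tower lies above a cube contained in the previous ones. Also $|\sigma|\le\eta$.

A test field on $\Omega$ restricts to a test field on each $\Omega_j$, and it vanishes outside $\Omega_j$ for large $j$. Hence (1.4) passes to the limit. Finally, add (4.1) for $T_1$ to the inequalities (4.6) for all $j$. Since each point lies in at most two of the sets $T_j$,
$$\int_\Omega|\sigma:\nabla v^\top\nabla v|\le\Big(\frac28+\sum_{j\ge1}2^{-j-2}\Big)\int_\Omega|\mathbf e(v)|^2=\frac12\int_\Omega|\mathbf e(v)|^2.$$
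This is (1.5). ∎
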